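\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\newcommand{\Res}[1]{\underset{#1}{\operatorname{Res}}\;}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
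\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the natural boundary of trace zeta functions of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hecke showed that the Dirichlet series counting the totally positive integers of a real quadratic field by their trace is meromorphic on $\mathbb{C}$. In higher degree, it is known to continue to $\Re(s)>0$. We prove that the imaginary axis is a natural boundary for every totally real field of degree at least three. The same holds with an arbitrary periodic weight, unless the series vanishes because of a field automorphism. The proof is unconditional, although the linear relations among the candidate poles are not known. As an application, we show that a totally real field is determined by the number of its totally positive integers of each trace.
\end{abstract}

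\maketitle

\section{Introduction}
Let $K$ be a totally real number field of degree $n$ and discriminant $D_K$, and let $a_K(m)$ be the number of totally positive integers of $K$ with trace $m$. We call
$$Z_K(s):=\sum_{\substack{\nu\in\OK\\ \nu\succ0}}\frac{1}{(\Tr\nu)^s}=\sum_{m\geq1}\frac{a_K(m)}{m^s},\qquad \Re(s)>n,$$
the \emph{trace zeta function} of $K$; here $\nu\succ 0$ means that $\nu$ is totally positive. For example,
$$Z_{\mathbb{Q}(\sqrt2)}(s)=\sum_{m\geq1}\frac{2\lfloor m/\sqrt2\rfloor+1}{(2m)^s},\qquad Z_{\mathbb{Q}(\cos\frac{2\pi}{7})}(s)=\sum_{a,b,c}\frac{1}{(a+b+c)^s},$$
where the last sum is over the integers for which $a\cos\frac{2\pi}{7}+b\cos\frac{4\pi}{7}+c\cos\frac{6\pi}{7}<0$ holds for $(a,b,c)$ and for both of its cyclic shifts.

Thus $Z_K(s)$ is a sum over the lattice points of a cone with irrational faces. For a rational cone such a sum is meromorphic on $\mathbb{C}$ \cite{shintani}. Hecke \cite{hecke} discovered that this remains true for real quadratic fields, with vertical progressions of poles governed by the fundamental unit. Hardy and Littlewood \cite{HL} treated planar cones of quadratic slope by another method, and Duke and Imamo\=glu \cite{DI} found an analogue for certain elliptical cones.

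Hecke's method was carried over to higher degree by Behnke \cite{behnke} and by Ash and Friedberg \cite{AF}, who continued $Z_K(s)$ to $\Re(s)>0$. There the method stops: for $n\geq3$, the gamma factors that it produces have a dense set of poles on the imaginary axis. Mao \cite{mao} points out this obstruction in a study of the cubic case. It suggests a natural boundary but does not prove one, since the poles belong to the terms of an infinite series and may cancel in the sum. We are not aware of an earlier proof for any field of degree at least three. Our main result covers all of them.

\begin{theorem}\label{main}
Let $K$ be a totally real field of degree $n\geq3$. Then $Z_K(s)$ has no meromorphic continuation to a neighbourhood of any point of the line $\Re(s)=0$.
\end{theorem}

The resulting picture is shown in Table \ref{summary}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
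\begin{tabular}{|l|c|c|c|}
\hline
$Z_K(s)$ & $n=2$ & $n=3$ & $n\geq4$\\ \hline
Poles with $\Re(s)>0$ & \multicolumn{3}{c|}{only $s=n$, simple, with residue $1/((n-1)!\sqrt{D_K})$}\\ \hline
Exact domain of meromorphy & $\mathbb{C}$ & $\Re(s)>0$ & $\Re(s)>0$\\ \hline
Growth exponent at the boundary & -- & exactly $1$ & at least $1$\\ \hline
\end{tabular}
\caption{\small The first row and the column $n=2$ are known \cite{hecke,AF}; the other entries are proved here. The growth exponent is the infimum of all $\xi$ such that $Z_K(\sigma+it)\ll\sigma^{-\xi}$ as $\sigma\to0^+$, uniformly on a given compact interval of $t$ of positive length that avoids $0$.}
\label{summary}
\end{table}

Let us describe the method. A Mellin transform in $n$ variables gives Hecke's expansion
\begin{equation}\label{intro_expansion}
\Gamma(nw)Z_K(nw)=c\sum_{\theta\in X}\Gamma(w+i\theta_1)\cdots\Gamma(w+i\theta_n)\,\zeta_+(w,\theta),
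\end{equation}
where $X\subset\mathbb{R}^n$ is dual to a lattice of logarithms of units, and $\zeta_+(w,\theta)$ is a partial zeta function with a Gr\"ossencharacter. The candidate poles on the imaginary axis are the points $w=-i\theta_p$.

The direct approach would be to prove that these points are distinct and not too close to each other, apart from the coincidences caused by $\Aut(K)$. This leads to open questions in transcendence theory. Already for $n=4$, the number $\theta_1$ is a multiple of a $2\times2$ determinant of logarithms of algebraic numbers, and the non-vanishing of such determinants is the subject of the four exponentials conjecture \cite{waldschmidt}. We therefore allow the poles to collide, and show that they cannot all cancel. There are three steps.
\begin{enumerate}[leftmargin=*]
\item At suitable scales, all near-collisions are described by one rational subspace of small height. By duality, this subspace corresponds to a group of tuples of units. Galois conjugation of relations among these units then singles out a ray in $\mathbb{R}^n$ along which the collisions can be controlled (Proposition \ref{collisions}).
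\item If $Z_K(s)$ could be continued, the total residue of each cluster of poles would be extremely small. Along the ray, this gives approximate linear relations among values of partial zeta functions on the line $\Re(w)=1$ (Proposition \ref{cluster}).
\item A mean value estimate along the ray (Proposition \ref{mean}) rules out these relations.
\end{enumerate}
The only input from transcendence theory is Baker's bound for linear forms in logarithms.

\subsection{Periodic weights and several fields}
Call $f:K\to\mathbb{C}$ \emph{periodic} if, for some $q\in\mathbb{N}$, it vanishes outside $q^{-1}\OK$ and is invariant under translation by $q\OK$. Examples are the indicator functions of fractional ideals (the setting of \cite{AF}), of arbitrary full lattices in $K$, and of their cosets. Put
$$Z_f(s):=\sum_{\nu\in K,\ \nu\succ0}\frac{f(\nu)}{(\Tr\nu)^s},\qquad f^\natural:=\frac{1}{|\Aut(K)|}\sum_{\gamma\in\Aut(K)}f\circ\gamma.$$
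Clearly $Z_f=Z_{f^\natural}$. In particular $Z_f$ is identically zero when $f^\natural=0$, although its expansion contains the same kind of gamma factors as \eqref{intro_expansion}. So complete cancellation does occur. We prove that it occurs for no other reason, even when several fields are combined.

\begin{theorem}\label{general}
Let $K_1,\ldots,K_m$ be pairwise non-isomorphic totally real fields of the same degree $n\geq3$. Let $f_j$ be a periodic function on $K_j$, and assume that not all $f_j^\natural$ are zero. Put $Z:=Z_{f_1}+\cdots+Z_{f_m}$. Then, for every interval $I\subset\mathbb{R}$ of positive length and every $\xi<1$,
$$\limsup_{\sigma\to0^+}\ \sigma^{\xi}\,\sup_{t\in I}|Z(\sigma+it)|=\infty.$$
In particular, the line $\Re(s)=0$ is a natural boundary of $Z(s)$.
\end{theorem}

Theorem \ref{main} is the case of one field and the indicator function of $\OK$.

\subsection{Recovering the field}
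Non-isomorphic number fields can have the same Dedekind zeta function \cite{perlis}. The trace zeta function, on the other hand, is a complete invariant.

\begin{corollary}\label{determine}
Let $K$ and $K'$ be totally real fields. If $a_K(m)=a_{K'}(m)$ for all sufficiently large $m$, then $K\cong K'$.
\end{corollary}

\subsection{Riesz means}
In the quadratic case, Hecke \cite{hecke} used his continuation to expand logarithmic Riesz means in terms of powers of $\log x$ and a periodic function of $\log x$. In higher degree no such formula exists, however strong the smoothing.

\begin{corollary}\label{riesz}
Let $K$ be totally real of degree $n\geq3$, let $k\geq0$ be an integer and let $\delta>0$. There is no formula
$$\sum_{m\leq x}a_K(m)\Big(\log\frac{x}{m}\Big)^k=cx^n+\sum_{j=0}^{j_0}P_j(\log x)(\log x)^j+O\big((\log x)^{-\delta}\big),\qquad x\to\infty,$$
with a constant $c$ and bounded measurable periodic functions $P_j$.
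\end{corollary}

The article is arranged as follows. Section 2 recalls the expansion \eqref{intro_expansion} in the generality that we need. Section 3 studies collisions among its poles, and Section 4 bounds the total residue of a cluster. Section 5 proves two mean value estimates. In Section 6 we combine these results to obtain Theorem \ref{general} and its corollaries.

\section{Meromorphic continuation of $Z_f(s)$ to the right half-plane}
The material in this section is classical. Let $K\subset\mathbb{R}$ be totally real of degree $n\geq2$, with embeddings $\iota_1,\ldots,\iota_n$. We always take $\iota_1$ to be the inclusion. For $\alpha\in K^\times$ write $\alpha_p:=\iota_p(\alpha)$ and
$$N\alpha:=\alpha_1\cdots\alpha_n,\qquad \Log\alpha:=(\log|\alpha_p|)_p\in\mathbb{R}^n,\qquad \sgn\alpha:=(\sgn\alpha_p)_p\in\{\pm1\}^n.$$
On $\mathbb{R}^n$ we use the standard basis $e_1,\ldots,e_n$, the standard inner product $\langle\cdot,\cdot\rangle$, and the norm $|x|:=\sum_p|x_p|$. Put $\one:=(1,\ldots,1)$ and $H:=\one^\perp$. The symbol $[S]$ equals $1$ if the statement $S$ is true and $0$ otherwise.

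Let $f$ be periodic. Its Fourier transform is
$$\hat f(\lambda):=\frac{1}{q^n\sqrt{D_K}}\sum_{\nu\in q^{-1}\OK/q\OK}f(\nu)e^{2\pi i\Tr(\lambda\nu)}$$
for $\lambda$ in the dual lattice of $q\OK$, and $\hat f(\lambda):=0$ elsewhere. It is periodic, and it is non-zero if $f$ is non-zero. We enlarge $q$ so that it serves for both $f$ and $\hat f$. Both functions are then invariant under the group $U$ of totally positive units congruent to $1$ modulo $q^2$. By Dirichlet's unit theorem,
$$\Lambda:=\Log U\qquad\text{and}\qquad X:=\{\theta\in H:\langle\theta,\Lambda\rangle\subset2\pi\mathbb{Z}\}$$
are lattices in $H$. For $\theta\in X$, $\varepsilon\in\{\pm1\}^n$ and $\Re(w)>1$, define
$$\zeta_\varepsilon(w,\theta;f):=\sum_{\substack{\nu\in K^\times/U\\ \sgn\nu=\varepsilon}}f(\nu)\frac{e^{-i\langle\theta,\Log\nu\rangle}}{|N\nu|^{w}},\qquad M_\theta(w):=\zeta_+(w,\theta;f)\prod_{p=1}^n\Gamma(w+i\theta_p),$$
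where the subscript $+$ stands for $\varepsilon=\one$.

\begin{lemma}\label{hecke_lemma}
The function $\zeta_\varepsilon(w,\theta;f)$ is entire, except for a possible simple pole at $w=1$ when $\theta=0$. In each vertical strip it is $O((|w|+|\theta|)^C)$ for some $C$, uniformly in $\theta\neq0$. Moreover,
\begin{equation}\label{FE}
M_\theta(w)=(2\pi)^{nw}\sum_{\varepsilon}\zeta_\varepsilon(1-w,-\theta;\hat f)\prod_{p=1}^n\kappa_{\varepsilon_p}(w+i\theta_p),\qquad \kappa_{\pm}(z):=\frac{e^{\pm\pi i(z-1)/2}}{2\sin\pi z}.
\end{equation}
\end{lemma}
\begin{proof}
For $v\in\{0,1\}^n$ put $\zeta^v:=\sum_\varepsilon\varepsilon_1^{v_1}\cdots\varepsilon_n^{v_n}\zeta_\varepsilon$. This is a linear combination of boundedly many Hecke $L$-functions of bounded conductor, whose coefficients are entire and uniformly bounded in vertical strips. The first two assertions thus follow from Hecke's continuation \cite{hecke2} and the convexity bound \cite{rademacher}. The functional equation, in the form given by Tate \cite{tate}, reads
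$$\zeta^v(w,\theta;f)\prod_p\Gamma(w+i\theta_p)=(2\pi)^{nw}\,\zeta^v(1-w,-\theta;\hat f)\prod_p\frac{(-i)^{v_p}}{2\cos\frac{\pi}{2}(w+i\theta_p-v_p)}.$$
Averaging over $v$ gives \eqref{FE}.
\end{proof}

By Stirling's formula, for $|\Re(w)|\leq\frac12$ and bounded $\Im(w)$ we have
\begin{equation}\label{M_bound}
M_\theta(w)\prod_{p=1}^n(w+i\theta_p)\ll W(\theta):=(1+|\theta|)^Ce^{-\pi|\theta|/2},
\end{equation}
and the left-hand side is holomorphic there.

\begin{proposition}[Hecke \cite{hecke}, Ash--Friedberg \cite{AF}]\label{expansion}
We have
$$\Gamma(nw)Z_f(nw)=\frac{1}{\sqrt n\,\vol(H/\Lambda)}\sum_{\theta\in X}M_\theta(w).$$
Hence $Z_f(s)$ is holomorphic on $\Re(s)>0$, except for a possible simple pole at $s=n$. If $n=2$, it is meromorphic on $\mathbb{C}$.
\end{proposition}
\begin{proof}
Let $w>1$. For $y\in H$, put
$$G(y):=\sum_{\nu\succ0}f(\nu)\int_0^\infty\exp\Big(-t\sum_p\nu_pe^{y_p}\Big)t^{nw}\frac{dt}{t}.$$
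This function is continuous and $\Lambda$-periodic, and $G(0)=\Gamma(nw)Z_f(nw)$. We unfold the action of $U$ and substitute $x_p=te^{y_p}$, for which $\prod_p dx_p/x_p=\sqrt n\,dy\,dt/t$. This gives
$$\int_{H/\Lambda}G(y)e^{i\langle\theta,y\rangle}dy=\frac1{\sqrt n}\sum_{\substack{\nu\in K^\times/U\\ \nu\succ0}}f(\nu)\prod_p\int_0^\infty e^{-\nu_px_p}x_p^{w+i\theta_p}\frac{dx_p}{x_p}=\frac{M_\theta(w)}{\sqrt n}.$$
These Fourier coefficients are absolutely summable, and the formula follows on setting $y=0$. By Lemma \ref{hecke_lemma} and Stirling's formula, the series converges locally uniformly away from $w=1$ and from the closure of the set of points $-i\theta_p-m$ with $m\in\mathbb{Z}_{\geq0}$. When $n=2$, a bounded region contains poles of only finitely many terms.
\end{proof}

The pole at $s=n$ comes from the term $\theta=0$. For $Z_K(s)$ its residue is $1/((n-1)!\sqrt{D_K})$.

According to \eqref{FE}, the residues of $M_\theta(w)$ on the imaginary axis involve the values
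$$L_\varepsilon(\tau,\theta):=\zeta_\varepsilon(1+i\tau,-\theta;\hat f),\qquad\tau\in\mathbb{R}.$$

\begin{lemma}\label{approx}
Let $R$ be large, let $\theta\in X$ satisfy $0<|\theta|\leq R^2$, and let $\tau,\tau'$ be bounded. If $T$ is a sufficiently large fixed power of $R$, then
$$L_\varepsilon(\tau,\theta)=\sum_{\substack{\lambda\in K^\times/U\\ \sgn\lambda=\varepsilon}}\frac{\hat f(\lambda)}{|N\lambda|}e^{i\langle\theta-\tau\one,\Log\lambda\rangle}e^{-|N\lambda|/T}+O(R^{-1}).$$
Consequently $L_\varepsilon(\tau,\theta)\ll\log R$ and $L_\varepsilon(\tau,\theta)-L_\varepsilon(\tau',\theta)\ll|\tau-\tau'|(\log R)^2+R^{-1}$.
\end{lemma}
\begin{proof}
The sum equals $\frac{1}{2\pi i}\int_{\Re(z)=1}\zeta_\varepsilon(1+i\tau+z,-\theta;\hat f)\Gamma(z)T^zdz$. Moving the contour to $\Re(z)=-\frac12$ proves the formula. The two bounds follow because the support of $\hat f$ contains $O(x)$ non-zero classes modulo $U$ with $|N\lambda|\leq x$.
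\end{proof}

\section{Collisions among the poles}
From now on $n\geq3$, and we work under the hypotheses of Theorem \ref{general}. We first put the function $Z$ into a symmetric form. Let $\mathcal{F}$ be the finite, non-empty set of all subfields of $\mathbb{R}$ that are isomorphic to some $K_j$ with $f_j^\natural\neq0$. We transport $f_j^\natural$ to each such field $K$; the result $f_K$ does not depend on the chosen isomorphism. We use one integer $q$ for all $K\in\mathcal{F}$, and attach the subscript $K$ to the objects of Section 2. After multiplying each $f_K$ by a positive constant that depends only on the isomorphism class of $K$, Proposition \ref{expansion} becomes
\begin{equation}\label{Phi}
\Phi(w):=\Gamma(nw)Z(nw)=\sum_{K\in\mathcal{F}}\sum_{\theta\in X_K}M_{K,\theta}(w).
\end{equation}

The isomorphism $\iota_p:K\to K':=\iota_p(K)$ identifies the embeddings of $K'$ with those of $K$. It therefore carries a pair $(K,\theta)$ to a pair $(K,\theta)^{(p)}=(K',\theta')$, where $\theta'\in X_{K'}$ is obtained by permuting the coordinates of $\theta$, and
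\begin{equation}\label{symmetry}
\theta'_1=\theta_p,\qquad M_{K',\theta'}=M_{K,\theta}.
\end{equation}
Each pair $(K',\theta')$ arises in this way from exactly $n$ triples $(K,\theta,p)$, one for each embedding of $K'$.

Throughout, $Q$ is a large parameter and
$$R:=\exp\big((\log Q)^3\big),\qquad F(Q):=\exp\big((\log Q)^4\big).$$
Each of $Q,R,F(Q),e^Q$ eventually exceeds every fixed power of the preceding one. The letter $C$ denotes a constant that may change from line to line. Neither $C$ nor any implied constant depends on $Q$.

We use Baker's theorem in the following form.

\begin{theorem}[Baker--W\"ustholz \cite{BW}]\label{baker}
Let $\alpha_1,\ldots,\alpha_m$ be positive elements of a fixed real number field, with logarithmic Weil heights at most $h_1,\ldots,h_m$, where $h_j\geq1$. Let $b_1,\ldots,b_m$ be integers of absolute value at most $B$, where $B\geq3$. Then $\sum_jb_j\log\alpha_j$ is either zero or at least $\exp(-Ch_1\cdots h_m\log B)$ in absolute value. Here $C$ depends only on $m$ and the field.
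\end{theorem}

\subsection{Choice of scale}
Let $\mathbb{X}:=\bigoplus_KX_K$ and $\mathbb{L}:=\bigoplus_K\Lambda_K$. Up to a factor $2\pi$, these are dual lattices in $\bigoplus_{K\in\mathcal{F}}H$. For $h=(h^K)_K\in\mathbb{X}$ put
$$\ell(h):=\sum_Kh^K_1=\langle h,b\rangle,\qquad\text{where } b^K:=e_1-\tfrac1n\one\text{ for all }K.$$
By \eqref{symmetry}, the distance between any two of the points $-i\theta_p$ has the form $|\ell(h)|$. A pigeonhole argument provides scales at which these distances have a large gap.

\begin{lemma}\label{scale}
There are arbitrarily large $Q$ for which some subspace $E$, spanned by vectors of $\mathbb{X}$ of norm at most $Q$, has the following property. For all $h\in\mathbb{X}$ with $|h|\leq F(Q)$,
$$|\ell(h)|\leq e^{-F(Q)}\quad\text{if }h\in E,\qquad\qquad|\ell(h)|\geq e^{-Q}\quad\text{if }h\notin E.$$
\end{lemma}
\begin{proof}
Let $m$ be the rank of $\mathbb{X}$. Take $Q_0$ large and put $Q_{j+1}:=F(Q_j)$. Then $Q_j\leq e^{Q_0}$ for $0\leq j\leq(m+1)(m+2)$. For these $j$, define
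$$E_j:=\operatorname{span}\{h\in\mathbb{X}:|h|\leq e^{Q_0},\ |\ell(h)|\leq e^{-Q_j}\}.$$
This decreasing sequence drops at most $m$ times. Hence $E_a=E_{a'}$ for some $a$ and $a'=a+m+2$.

Let $h\in\mathbb{X}$ with $|h|\leq e^{Q_0}$. If $h\notin E_a$, then $|\ell(h)|>e^{-Q_a}$. If $h\in E_a$, Cramer's rule writes $h$ as a combination of at most $m$ of the defining vectors of $E_{a'}$, with coefficients $O(e^{mQ_0})$. Then $|\ell(h)|\ll e^{mQ_0-Q_{a'}}$, and so $|\ell(h)|\leq e^{-Q_{a'-1}}$.

Next, the $m+2$ spaces $E'_j:=\operatorname{span}\{h\in\mathbb{X}\cap E_a:|h|\leq Q_j\}$ with $a\leq j\leq a'-1$ form an increasing sequence. So $E'_j=E'_{j+1}$ for some $j$ with $a\leq j\leq a'-2$. For $|h|\leq Q_{j+1}$, the conditions $h\in E_a$ and $h\in E'_j$ are now equivalent. We take $Q=Q_j$ and $E=E'_j$.
\end{proof}

Fix such $Q$ and $E$. Since $E$ has a basis in $\mathbb{X}$ of norm at most $Q$, Cramer's rule gives two facts.
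\begin{itemize}[leftmargin=*]
\item The orthogonal complement $E^\perp$ has a basis consisting of vectors of $\mathbb{L}$ of norm at most $Q^C$.
\item The distance from $b$ to $E^\perp$ is at most $Q^Ce^{-F(Q)}$.
\end{itemize}

\subsection{Galois conjugation}
Consider the triples $t=(K,k,l)$, where $K\in\mathcal{F}$ and $k,l$ are distinct elements of $\{2,\ldots,n\}$. Each of them defines a linear form $\varphi_t(y):=y^K_k-y^K_l$. We know very little about $E$, but the next lemma shows that $E^\perp$ is large enough to separate these forms.

\begin{lemma}\label{galois}
If $Q$ is large, the restrictions of the forms $\varphi_t$ to $E^\perp$ are pairwise distinct.
\end{lemma}
\begin{proof}
Suppose that $\varphi_t=\varphi_{t'}$ on $E^\perp$, where $t=(K,k,l)$ and $t'=(K',k',l')$. Let $\mathcal{G}$ be the Galois group over $\mathbb{Q}$ of the compositum of the fields in $\mathcal{F}$. It acts transitively on the embeddings of each field, and we write $\gamma\circ\iota_p=\iota_{\gamma p}$.

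Take $y\in\mathbb{L}\cap E^\perp$. Then $y^K=\Log u$ and $y^{K'}=\Log u'$ with totally positive units $u,u'$, and our assumption says that $u_k/u_l=u'_{k'}/u'_{l'}$. This is an identity between algebraic numbers, so we may apply any $\gamma\in\mathcal{G}$ to it. Taking logarithms again, we obtain
$$y^K_{\gamma k}-y^K_{\gamma l}=y^{K'}_{\gamma k'}-y^{K'}_{\gamma l'}.$$
By linearity this holds on all of $E^\perp$. It therefore holds at $y=b$ up to an error $o(1)$. But at $y=b$ both sides are integers, so
$$[\gamma k=1]-[\gamma l=1]=[\gamma k'=1]-[\gamma l'=1]\qquad\text{for all }\gamma\in\mathcal{G}.$$
Hence $\gamma k=1\iff\gamma k'=1$, and $\gamma l=1\iff\gamma l'=1$. Now $\{\gamma:\gamma k=1\}$ is a right coset of the subgroup fixing $K$, and $\{\gamma:\gamma k'=1\}$ is a right coset of the subgroup fixing $K'$. The two subgroups must be equal, so $K=K'$. The two equivalences then give $k=k'$ and $l=l'$.
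\end{proof}

\begin{lemma}\label{vector}
For large $Q$, there are a triple $(K,k,l)$ and vectors $y^{K'}\in\mathbb{R}^n$, $K'\in\mathcal{F}$, such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\sum_{K'}\langle h^{K'},y^{K'}\rangle=0$ for all $h\in E$;
\item $y^K_k=1$, $y^K_l=-1$, and $|y_1^{K'}|\leq Q^C$ for all $K'$;
\item every other coordinate satisfies $|y^{K'}_p|\leq1-Q^{-C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a basis of $E^\perp$ in $\mathbb{L}$ of norm at most $Q^C$. For $t\neq t'$, the form $\varphi_t-\varphi_{t'}$ is non-zero on some basis vector by Lemma \ref{galois}. Its value there is a linear form in the logarithms of fixed algebraic numbers, with integer coefficients $O(Q^C)$. By Theorem \ref{baker}, it has absolute value at least $Q^{-C}$.

Let $y$ be a combination of the basis vectors with independent coefficients, uniformly distributed in $[0,1]$. For each pair $t\neq t'$, the inequality $|\varphi_t(y)-\varphi_{t'}(y)|<Q^{-C-1}$ has probability at most $2/Q$. So, after increasing $C$, there is $y\in E^\perp$ with $|y|\leq Q^C$ for which any two of the numbers $\varphi_t(y)$ differ by at least $Q^{-C}$.

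Let the largest of them belong to $(K,k,l)$. It is at least $Q^{-C}/2$, because $\varphi_{(K,l,k)}=-\varphi_{(K,k,l)}$. We rescale $y$ to make it equal to $2$; all other $\varphi_t(y)$ are then at most $2-Q^{-C}$. Finally, we add a multiple of $\one$ to each $y^{K'}$, so that the largest and the smallest of $y_2^{K'},\ldots,y_n^{K'}$ have sum zero. This preserves (a), and it gives (b) and (c).
\end{proof}

We pass to a sequence of $Q$ along which the triple $(K,k,l)$ is constant, and let $Q\to\infty$ through this sequence. The letters $K,k,l$ keep this meaning until the end of the proof of Theorem \ref{general}. Objects without a subscript, such as $X$, $U$, $\hat f$ and $M_\theta$, refer to this field $K$. Put
$$J:=\{2,\ldots,n\}\setminus\{k,l\},\qquad r(\theta):=\tfrac12(\theta_k-\theta_l).$$
We say that $\theta\in X$ is \emph{near the ray} if
$$\theta=r(\theta)(e_k-e_l)+O(1)\qquad\text{and}\qquad R/2\leq r(\theta)\leq3R.$$
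The constant in this $O(1)$ is arbitrary but fixed. Implied constants may depend on it, but the constant $C_1$ and the set $\mathcal{N}$ below do not.

\begin{proposition}\label{collisions}
There is a constant $C_1$ such that, for large $Q$, the set $\mathcal{N}:=\{\eta\in X\cap E:|\eta|\leq Q^{C_1}\}$ has the following properties.\footnote{Here $X$ is regarded as a direct summand of $\mathbb{X}$. Note that $0\in\mathcal{N}$.}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every $\eta\in\mathcal{N}$ satisfies $|\eta_1|\leq e^{-F(Q)}$ and $|\eta_k-\eta_l|\leq1+\sum_{p\in J}|\eta_p|$.
\item Let $\theta$ be near the ray, and let $\theta'\in X_{K'}$ with $|\theta'|\leq R^3$. Then each $|\theta'_p-\theta_1|$ is either at most $e^{-F(Q)}$ or at least $e^{-Q}$.
\item Let $\theta$ be near the ray, and let $\theta'\in X_{K'}$ satisfy $|\theta'|<2r(\theta)+Q^2$ and $|\theta'_1-\theta_1|<e^{-Q}$. Then $K'=K$ and $\theta'-\theta\in\mathcal{N}$.
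\end{enumerate}
\end{proposition}
\begin{proof}
Part (b) follows from Lemma \ref{scale} and \eqref{symmetry}. Let $y^{K'}$ and $C$ be as in Lemma \ref{vector}, and put $C_1:=C+3$. If $\eta\in X\cap E$ and $|\eta|\leq F(Q)$, then $|\eta_1|\leq e^{-F(Q)}$. The equations $\langle\eta,y^K\rangle=\langle\eta,\one\rangle=0$ therefore give
\begin{equation}\label{eta}
\eta_k-\eta_l=-\sum_{p\in J}\eta_py_p^K+o(1),\qquad\eta_k+\eta_l=-\sum_{p\in J}\eta_p+o(1).
\end{equation}
This proves (a). It also shows that $|\eta|\leq2\sum_{p\in J}|\eta_p|+o(1)$.

For (c), write $r=r(\theta)$. By Lemma \ref{scale}, the difference $\theta'-\theta$, formed in $\mathbb{X}$, lies in $E$. Hence $\langle\theta',y^{K'}\rangle=\langle\theta,y^K\rangle=2r+O(Q^C)$. Suppose that $K'\neq K$. As $\theta_1'=O(1)$, we get
$$(1-Q^{-C})|\theta'|\geq2r-O(Q^C).$$
This contradicts $|\theta'|<2r+Q^2$, since $r$ exceeds every fixed power of $Q$. So $K'=K$, and $\eta:=\theta'-\theta\in X\cap E$. By \eqref{eta},
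$$|\theta'|\geq2r+\eta_k-\eta_l+\sum_{p\in J}|\eta_p|-O(1)\geq2r+Q^{-C}\sum_{p\in J}|\eta_p|-O(1).$$
Thus $|\eta|\ll Q^{C+2}$, and $\eta\in\mathcal{N}$.
\end{proof}

\begin{example}
For $n=3$ the set $J$ is empty, so $|\eta|=o(1)$ and $\mathcal{N}=\{0\}$. For $n\geq4$ we are not able to exclude non-zero elements of $\mathcal{N}$, and we shall separate their contributions by averaging.
\end{example}

\section{The total residue of a cluster}
Suppose that Theorem \ref{general} is false. After shrinking and rescaling the interval, we have a compact interval $I$ of positive length and a number $\xi\in[\frac12,1)$ such that
\begin{equation}\label{hypothesis}
\Phi(\sigma-i\tau)\ll\sigma^{-\xi},\qquad\tau\in I,\quad\sigma\to0^+.
\end{equation}
The series \eqref{Phi} need not converge on a circle that crosses the imaginary axis, so we cannot integrate it around a cluster of poles. Instead, we recover the residue from $n$ values taken to the right of the cluster.

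\begin{proposition}\label{cluster}
Assume \eqref{hypothesis}. Let $\theta$ be near the ray, with $\theta_1\in I$, and suppose that $|\theta_p+\eta_p-\theta_1|\geq e^{-Q}$ for all $\eta\in\mathcal{N}$ and $p\in J$. Then
$$\sum_{\eta\in\mathcal{N}}\Res{w=-i(\theta_1+\eta_1)}M_{\theta+\eta}(w)\ll e^{-\pi r(\theta)-Q}.$$
\end{proposition}
\begin{proof}
Put $w_0:=-i\theta_1$, $r:=r(\theta)$ and $\delta:=e^{-R^2}$. Let $\Delta$ be the disc $|w-w_0|\leq\frac12e^{-Q}$, and let $\res(K',\theta')$ be the sum of the residues of $M_{K',\theta'}$ in $\Delta$. By Vandermonde's determinant, there are constants $b_1,\ldots,b_n$ with $\sum_ab_aa^{-m}=[m=1]$ for $1\leq m\leq n$. The functional
$$\mathcal{L}(G):=\delta\sum_{a=1}^nb_aG(w_0+a\delta)$$
then sends $(w-w_0)^{-m}$ to $[m=1]$ for these $m$. We claim that
\begin{equation}\label{extract}
\mathcal{L}(M_{K',\theta'})=\res(K',\theta')+O\big(\delta^{1/2}W(\theta')\big),\qquad|\theta'|\leq R^3.
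\end{equation}

By Proposition \ref{collisions}(b), some number $m$ of the points $-i\theta'_p$ lie within $e^{-F(Q)}$ of $w_0$, and the others are at distance at least $e^{-Q}$ from it. Let $G(w)$ be the product of $M_{K',\theta'}(w)$ and the corresponding $m$ factors $w+i\theta'_p$. By \eqref{M_bound}, $G$ is holomorphic and $O(e^{nQ}W(\theta'))$ on $\Delta$. Put $\widetilde M(w):=G(w)(w-w_0)^{-m}$. For $w\in\Delta$ with $|w-w_0|\geq\delta$, we have
$$M_{K',\theta'}(w)-\widetilde M(w)\ll e^{-F(Q)}\delta^{-n-1}e^{nQ}W(\theta')\ll\delta W(\theta').$$
The points $w_0+a\delta$ and the boundary of $\Delta$ lie in this region, so it suffices to prove \eqref{extract} for $\widetilde M$. The functional $\mathcal{L}$ sends the principal part of $\widetilde M$ to its residue. By Cauchy's formula, the regular part is $O(e^{2nQ}W(\theta'))$ at the points $w_0+a\delta$. It thus contributes $O(\delta e^{2nQ}W(\theta'))$, and \eqref{extract} follows.

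For $|\theta'|>R^3$, the bound \eqref{M_bound} gives $\mathcal{L}(M_{K',\theta'})\ll\delta^{1-n}W(\theta')$, and these terms sum to $O(\delta)$. Also $\mathcal{L}(\Phi)\ll\delta^{1-\xi}$ by \eqref{hypothesis}. Applying $\mathcal{L}$ to \eqref{Phi}, we find
$$\sum_{K'\in\mathcal{F}}\ \sum_{|\theta'|\leq R^3}\res(K',\theta')\ll\delta^{1-\xi}\ll e^{-\pi r-Q}.$$

Consider first the pairs with $(K',\theta')^{(p)}=(K,\theta+\eta)$ for some $p$ and some $\eta\in\mathcal{N}$. By assumption, only the first coordinate of $\theta+\eta$ is at distance less than $e^{-Q}$ from $\theta_1$. So $p$ and $\eta$ are determined by the pair, and these pairs contribute exactly $n$ times the sum in the proposition.

By Proposition \ref{collisions}(c) and \eqref{symmetry}, every other pair with a pole in $\Delta$ has $|\theta'|\geq2r+Q^2$. Integration over the boundary of $\Delta$ shows that $\res(K',\theta')\ll e^{nQ}W(\theta')$. Altogether these pairs contribute $O(R^Ce^{nQ}e^{-\pi r-\pi Q^2/2})$, which is $O(e^{-\pi r-Q})$.
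\end{proof}

\section{Two mean value estimates}
Characters near the ray detect the ratio $\lambda_k/\lambda_l$ of an element $\lambda\in K^\times$. This ratio determines $\lambda$ only up to a factor from the subfield
$$K_0:=\{\alpha\in K:\alpha_k=\alpha_l\},\qquad d:=[K:K_0]\geq2.$$
Put $U_0:=U\cap K_0$, and fix $\lambda^*\in K^\times$ with $\hat f(\lambda^*)\neq0$. The main terms below involve
\begin{equation}\label{D_def}
D_\varepsilon(x):=\sum_{\substack{\alpha\in K_0^\times/U_0\\ \sgn\alpha=\varepsilon}}\frac{\hat f(\alpha\lambda^*)}{|N\alpha|}e^{i\langle x,\Log\alpha\rangle},\qquad x\in X+\mathbb{R}\one.
\end{equation}
Here $\alpha$ is confined to a fractional ideal of $K_0$, and $N\alpha=(N_{K_0/\mathbb{Q}}\alpha)^d$. Since $d\geq2$, the series converges absolutely, and it still does so when $|N\alpha|$ is replaced by $|N\alpha|^{3/4}$.

\subsection{Primitive elements}
Let $q_1$ be a multiple of $q^2$ such that $\lambda^*$ is a unit at all primes not dividing $q_1$. Let $\mathcal{P}$ be the set of non-zero $\beta\in1+q_1\OK$ that do not lie in $\mathfrak{p}\OK$ for any prime ideal $\mathfrak{p}$ of $K_0$.

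\begin{lemma}\label{primitive}
For $\beta\in\mathcal{P}$ and $\alpha\in K_0^\times$, we have $\hat f(\alpha\lambda^*\beta)=\hat f(\alpha\lambda^*)$.
\end{lemma}
\begin{proof}
If $\alpha\lambda^*\in q^{-1}\OK$, then $\alpha\lambda^*(\beta-1)\in q\OK$ and the claim follows by periodicity. It remains to show that $\alpha\lambda^*\beta\in q^{-1}\OK$ implies $\alpha\lambda^*\in q^{-1}\OK$. At primes dividing $q_1$ this is clear, since $\beta$ is a unit there. Let $\mathfrak{p}\nmid q_1$ be a prime of $K_0$. Then $\alpha\beta$ is integral at all primes above $\mathfrak{p}$. As $\beta\notin\mathfrak{p}\OK$, the element $\alpha$ must be integral at $\mathfrak{p}$.
\end{proof}

For each open orthant of $\mathbb{R}^n$, we fix a smooth function $\psi\geq0$ with compact support in that orthant, such that
$$\int_{\mathbb{R}^n}\psi(x)\prod_p|x_p|^{i\eta_p}\,dx=[\eta=0],\qquad\eta\in X.$$
To construct it, write $|x_p|=te^{y_p}$ with $y\in H$, and take the product of a function of $t$ and a function of $y$ whose $\Lambda$-translates sum to $1$. We identify $\beta\in K$ with $(\beta_1,\ldots,\beta_n)$.

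\begin{lemma}\label{sieve}
There is a constant $c>0$ such that, for $Y\geq1$ and $\eta\in X$,
$$\sum_{\beta\in\mathcal{P}}\psi(\beta/Y)e^{i\langle\eta,\Log\beta\rangle}=c\,[\eta=0]\,Y^n+O\big((1+|\eta|)Y^{n-1}\big).$$
\end{lemma}
\begin{proof}
We apply M\"obius inversion over the integral ideals $\mathfrak{c}$ of $K_0$ that are coprime to $q_1$. Only ideals with $(N\mathfrak{c})^d\ll Y^n$ occur, where $N\mathfrak{c}$ is the absolute norm in $K_0$. The conditions $\beta\in\mathfrak{c}\OK$ and $\beta\equiv1\pmod{q_1}$ define a coset of the ideal $q_1\mathfrak{c}\OK$, whose covolume is $q_1^n\sqrt{D_K}(N\mathfrak{c})^d$.

Every ideal of $K$ is obtained from one of finitely many ideals on multiplying by an element whose conjugates have comparable size. Hence our lattice has a fundamental domain of diameter $O((N\mathfrak{c})^{d/n})$. Comparison with the integral shows that the sum over the coset is
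$$\frac{[\eta=0]\,Y^n}{q_1^n\sqrt{D_K}(N\mathfrak{c})^d}+O\Big((1+|\eta|)\frac{Y^{n-1}}{(N\mathfrak{c})^{d(n-1)/n}}\Big).$$
The errors are summable over $\mathfrak{c}$, because $d(n-1)/n\geq4/3$. Extending the sum of the main terms to all $\mathfrak{c}$ costs $O(Y^{n/d})=O(Y^{n-1})$. The lemma follows, with $c=q_1^{-n}D_K^{-1/2}\prod_{\mathfrak{p}\nmid q_1}(1-(N\mathfrak{p})^{-d})$.
\end{proof}

\subsection{Averaging along the ray}
We group the indices $1,\ldots,n$ into \emph{blocks} according to the restriction of $\iota_p$ to $K_0$. Every block has $d\geq2$ elements, and $k,l$ lie in the same block. Let $V\subset H$ be the space of vectors whose sum over each block is zero, and let $\pr:\mathbb{R}^n\to V$ be the orthogonal projection.

By the unit theorem for $K_0$, the group $\Log U_0=\Lambda\cap V^\perp$ spans $H\cap V^\perp$. Hence $\pr\circ\Log$ maps $U/U_0$ isomorphically onto a lattice in $V$. Up to a factor $2\pi$, its dual lattice is $X\cap V$. Write
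$$V=\mathbb{R}(e_k-e_l)\oplus V',\qquad V':=\{v\in V:v_k=v_l\}.$$
None of the vectors $e_1$ and $e_p-e_1$ with $p\in J$ is constant on all blocks, and all of them are orthogonal to $e_k-e_l$. Therefore
\begin{equation}\label{nonzero_forms}
\text{the linear forms } v_1\text{ and }v_p-v_1\ (p\in J)\text{ are non-zero on }V'.
\end{equation}

Let $\rho$ be a fixed positive power of $Q$, and let $v^*\in V'$ be bounded. Fix non-zero, non-negative, smooth, compactly supported functions $\omega_1$ on $(1,2)$ and $\omega_2$ on $V'$. Define a weight on $V$ by
$$\omega\big(t(e_k-e_l)+v'\big):=c_\omega\,\omega_1(t/R)\,\omega_2\big(\rho(v'-v^*)\big).$$
It is supported in a tube of length $R$ and width $O(1/\rho)$. We choose $c_\omega>0$ so that the transform
$$\hat\omega(z):=\frac{1}{\vol(V/(X\cap V))}\int_V\omega(v)e^{i\langle v,z\rangle}dv,\qquad z\in\mathbb{R}^n,$$
equals $1$ on $V^\perp$. Integration by parts and Poisson summation give, for every $B>0$,
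\begin{gather}
\hat\omega(z)\ll_B\big(1+R|z_k-z_l|+|\pr z|/\rho\big)^{-B},\label{decay}\\
\sum_{v\in X\cap V}\omega(v)e^{i\langle v,z\rangle}=\sum_{u\in U/U_0}\hat\omega(z+\Log u).\label{poisson}
\end{gather}
Finally, put $\mathcal{E}:=\{\varepsilon\in\{\pm1\}^n:\varepsilon_k=-1,\ \varepsilon_l=1\}$.

\begin{proposition}\label{mean}
Fix $\theta^*\in X$ and $B>0$, let $\tau\in\mathbb{R}$ be bounded, and let $Y$ be a fixed positive power of $Q$. Let $\mu=\lambda^*\beta$, where $\beta\in\mathcal{P}$ and $|\beta_p|\asymp Y$ for all $p$. Suppose that $\varepsilon$ and $\varepsilon':=\sgn\mu$ lie in $\mathcal{E}$. Then, uniformly for $\eta\in\mathcal{N}$,
$$\sum_{v\in X\cap V}\omega(v)e^{-i\langle\theta^*+v-\tau\one,\Log\mu\rangle}L_\varepsilon(\tau,\theta^*+v+\eta)=\frac{e^{i\langle\eta,\Log\mu\rangle}}{|N\mu|}D_{\varepsilon\varepsilon'}(\theta^*+\eta-\tau\one)+O(Q^{-B}).$$
Moreover, $\sum_{v\in X\cap V}\omega(v)=1+O(Q^{-B})$.
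\end{proposition}
\begin{proof}
Call $z\in\mathbb{R}^n$ \emph{resonant} if $|z_k-z_l|\leq R^{-1/2}$ and $|\pr z|\leq Q\rho$. By \eqref{decay}, the terms on the right of \eqref{poisson} with non-resonant argument have total absolute value $O(Q^{-B'})$ for every $B'$, uniformly in $z$.

We begin with the last assertion. The classes $u\in U/U_0$ with $\pr\Log u\ll Q\rho$ have representatives with $\Log u\ll Q\rho$. By Theorem \ref{baker}, $|\log(u_k/u_l)|$ is then zero or at least $Q^{-C}$. So $\Log u$ is resonant only for $u\in U_0$, and \eqref{poisson} with $z=0$ gives the assertion.

Now insert Lemma \ref{approx} into the first sum and apply \eqref{poisson}. Up to an error $O(R^{-1})$, the sum becomes
\begin{equation}\label{unfolded}
e^{i\langle\eta,\Log\mu\rangle}\sum_{\substack{\lambda\in K^\times/U_0\\ \sgn\lambda=\varepsilon}}\frac{\hat f(\lambda)}{|N\lambda|}e^{-|N\lambda|/T}e^{i\langle\theta^*+\eta-\tau\one,\Log(\lambda/\mu)\rangle}\,\hat\omega\big(\Log(\lambda/\mu)\big).
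\end{equation}
For $\lambda=\alpha\mu$ with $\alpha\in K_0^\times$, we have $\hat\omega(\Log\alpha)=1$, and $\hat f(\lambda)=\hat f(\alpha\lambda^*)$ by Lemma \ref{primitive}. Since $e^{-x}=1+O(x^{1/4})$ for $x>0$, these $\lambda$ give the main term with an error $O(T^{-1/4})$. The $\lambda$ for which $\Log(\lambda/\mu)$ is not resonant contribute $O(Q^{-B'}\log T)$, which is acceptable.

It remains to treat the $\lambda\in q^{-1}\OK\setminus\mu K_0$ for which $\Log(\lambda/\mu)$ is resonant. Write $\lambda=\lambda'u$, where $u\in U/U_0$, and where $\lambda'$ runs through representatives modulo $U$ with $|\lambda'_p|\asymp|N\lambda'|^{1/n}$ for all $p$. Both $\pr\Log\lambda'$ and $\pr\Log\mu$ are bounded. So $u$ belongs to a set of $O((Q\rho)^n)$ classes, with representatives satisfying $\Log u\ll Q\rho$. Put $S_0:=Q^B(Q\rho)^n$. We distinguish two cases.

Suppose that $|N\lambda|\leq S_0^n$. We have
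$$\log\left|\frac{\lambda_k\mu_l}{\lambda_l\mu_k}\right|=\log\left|\frac{\lambda'_k\mu_l}{\lambda'_l\mu_k}\right|+\log\frac{u_k}{u_l}.$$
The first term on the right is the logarithm of an algebraic number of height $O(\log Q)$. The second is a linear form in fixed logarithms, with integer coefficients $O(Q\rho)$. By Theorem \ref{baker}, the sum is zero or at least $\exp(-C(\log Q)^2)$ in absolute value. This bound exceeds $R^{-1/2}$, so resonance forces the sum to vanish. As $\varepsilon,\varepsilon'\in\mathcal{E}$, we get $\lambda_k/\mu_k=\lambda_l/\mu_l$, that is, $\lambda\in\mu K_0$. So this case does not occur.

Suppose that $|N\lambda|>S_0^n$. Fix $u$ and a dyadic range $|N\lambda|\asymp S^n$. Resonance confines $\lambda'$ to a box of side $O(S)$, and to within $O(SR^{-1/2})$ of a hyperplane depending only on $u$ and $\mu$. This region contains $O(S^nR^{-1/2}+S^{n-1})$ points of $q^{-1}\OK$. Summing over $u$ and the dyadic ranges, we find that the contribution to \eqref{unfolded} is
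\begin{equation*}
\ll(Q\rho)^n\big(R^{-1/2}\log T+S_0^{-1}\big)\ll Q^{-B}.\qedhere
\end{equation*}
\end{proof}

\section{The natural boundary and its consequences}
\subsection{Proof of Theorem \ref{general}}
We assume \eqref{hypothesis} and derive a contradiction. We shall use the following formulas for the kernel in \eqref{FE}, in which $x$ is real and non-zero:
\begin{gather}
\Res{z=0}\kappa_\pm(z)=\pm\frac{1}{2\pi i},\qquad\kappa_\pm(ix)=\mp\frac{e^{\mp\pi x/2}}{2\sinh\pi x},\label{kappa}\\
\kappa_+(ix)+\kappa_-(ix)=\frac{1}{2\cosh(\pi x/2)},\qquad\kappa_+(ix)-\kappa_-(ix)=-\frac{1}{2\sinh(\pi x/2)}.\label{kappa_sum}
\end{gather}
In particular, $\kappa_\pm(ix)$ and its derivative are $O\big((1+x^{-2})e^{-\pi|x|/2}\big)$.

\medskip\noindent\emph{Step 1: the position of the tube.}
The characters of $\mathbb{R}^n/\Lambda$ are indexed by $X+\mathbb{R}\one$. The classes $\alpha$ occurring in $D_+$ have distinct images $\Log\alpha$ in $\mathbb{R}^n/\Lambda$, and the coefficient of $\alpha=1$ is $\hat f(\lambda^*)\neq0$. Thus $D_+$ is the Fourier transform of a non-zero finite measure. We can therefore fix $\theta^*\in X$ such that $\tau\mapsto D_+(\theta^*-\tau\one)$ is not identically zero. This function is holomorphic for $|\Im(\tau)|<\frac14$. After shrinking $I$, we have
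\begin{equation}\label{lower}
|D_+(\theta^*-\tau\one)|\gg1,\qquad\tau\in I.
\end{equation}

By \eqref{nonzero_forms}, there is a fixed closed ball in $V'$ on which $\theta_1^*+v_1$ lies in the interior of $I$. For $v^*$ in this ball, put
$$\tau:=\theta^*_1+v^*_1,\qquad x_p:=\theta^*_p+v^*_p-\tau\quad(p\in J).$$
Each $x_p$ is bounded, and it is a non-constant affine function of $v^*$ by \eqref{nonzero_forms}. Since $\mathcal{N}$ has $O(Q^{nC_1})$ elements, a comparison of volumes shows that for every large $Q$ we can choose $v^*$ with
\begin{equation}\label{avoid}
|x_p+\eta_p|\geq Q^{-C_2}\quad\text{for all }\eta\in\mathcal{N},\ p\in J,\qquad\text{where }C_2:=nC_1+1.
\end{equation}
We form the weight $\omega$ with this $v^*$ and with a power $\rho\geq Q^{C_2+1}$ of $Q$, to be chosen in Step 3.

\medskip\noindent\emph{Step 2: a linear relation among $L$-values.}
Let $v\in X\cap V$ with $\omega(v)\neq0$, and put $\theta:=\theta^*+v$. Then $\theta$ is near the ray, $r(\theta)\geq R-O(1)$, and
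\begin{equation}\label{freeze}
\theta_1=\tau+O(1/\rho),\qquad\theta_p-\theta_1=x_p+O(1/\rho)\quad(p\in J).
\end{equation}
So $\theta_1\in I$, and \eqref{avoid} shows that Proposition \ref{cluster} applies to $\theta$. Let $\theta':=\theta+\eta$ with $\eta\in\mathcal{N}$. By \eqref{FE} and \eqref{kappa},
\begin{equation}\label{residue}
\Res{w=-i\theta'_1}M_{\theta'}(w)=\frac{(2\pi)^{-in\theta'_1}}{2\pi i}\sum_\varepsilon\varepsilon_1L_\varepsilon(\theta'_1,\theta')\prod_{p=2}^n\kappa_{\varepsilon_p}\big(i(\theta'_p-\theta'_1)\big).
\end{equation}
We have $\theta'_k-\theta'_1\geq R/2$ and $\theta'_l-\theta'_1\leq-R/2$. Hence the product of the factors with $p=k$ and $p=l$ is
$$e^{-\pi r(\theta)}e^{-\pi(\eta_k-\eta_l)/2}\big([\varepsilon\in\mathcal{E}]+O(e^{-R})\big).$$
For $\varepsilon\in\mathcal{E}$, define
$$A_{\eta,\varepsilon}:=\varepsilon_1e^{-\pi(\eta_k-\eta_l)/2}\prod_{p\in J}\kappa_{\varepsilon_p}\big(i(x_p+\eta_p)\big).$$
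These numbers do not depend on $v$. By Proposition \ref{collisions}(a), the exponential factor is compensated by the decay of the kernels. Together with \eqref{avoid}, this shows that $A_{\eta,\varepsilon}$ and its partial derivatives in the $x_p$ are $O(Q^{2nC_2})$, also after perturbing the $x_p$ by $O(1/\rho)$.

We now replace $\theta'_1$ by $\tau$, and $\theta'_p-\theta'_1$ by $x_p+\eta_p$ for $p\in J$, in \eqref{residue}. The second argument of $L_\varepsilon$ is left unchanged. The errors are controlled by \eqref{freeze}, the bound $|\eta_1|\leq e^{-F(Q)}$, and Lemma \ref{approx}. Proposition \ref{cluster} thus gives
\begin{equation}\label{relation}
\sum_{\eta\in\mathcal{N}}\sum_{\varepsilon\in\mathcal{E}}A_{\eta,\varepsilon}L_\varepsilon(\tau,\theta^*+v+\eta)\ll\frac{Q^{C_3}}{\rho},\qquad\text{where}\quad\sum_{\eta,\varepsilon}|A_{\eta,\varepsilon}|\ll Q^{C_3}.
\end{equation}
Here we may take $C_3:=nC_1+2nC_2+1$, which does not depend on $\rho$.

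\medskip\noindent\emph{Step 3: isolating $\eta=0$.}
Choose
$$Y:=Q^{C_1+C_3+1},\qquad\rho:=Y^nQ^{C_3+1}.$$
Fix $\varepsilon'\in\mathcal{E}$, and let $\psi$ be the function of Section 5.1 attached to the orthant with signs $\varepsilon'\sgn\lambda^*$. Let $\beta\in\mathcal{P}$ with $\psi(\beta/Y)\neq0$, and put $\mu:=\lambda^*\beta$. We multiply \eqref{relation} by $|N\mu|\,\omega(v)e^{-i\langle\theta^*+v-\tau\one,\Log\mu\rangle}$ and sum over $v$. Since $|N\mu|\asymp Y^n$, Proposition \ref{mean} with a large $B$ yields
$$\sum_{\eta\in\mathcal{N}}c_\eta\,e^{i\langle\eta,\Log(\lambda^*\beta)\rangle}\ll Q^{-1},\qquad\text{where}\quad c_\eta:=\sum_{\varepsilon\in\mathcal{E}}A_{\eta,\varepsilon}D_{\varepsilon\varepsilon'}(\theta^*+\eta-\tau\one).$$
The $c_\eta$ do not depend on $\beta$, and $\sum_\eta|c_\eta|\ll Q^{C_3}$. Next we multiply by $\psi(\beta/Y)$ and sum over $\beta\in\mathcal{P}$. Lemma \ref{sieve} gives $c_0\ll Q^{-1}+Q^{C_1+C_3}/Y\ll Q^{-1}$. Writing $D_\varepsilon$ for $D_\varepsilon(\theta^*-\tau\one)$, we have proved that
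\begin{equation}\label{convolution}
\sum_{\varepsilon\in\mathcal{E}}A_{0,\varepsilon}D_{\varepsilon\varepsilon'}\ll Q^{-1}\qquad\text{for all }\varepsilon'\in\mathcal{E}.
\end{equation}

\medskip\noindent\emph{Step 4: separating the signs.}
For a subset $J'\subset J$, put $\chi(\varepsilon):=\varepsilon_1\prod_{p\in J'}\varepsilon_p$. Multiplying \eqref{convolution} by $\chi(\varepsilon')$ and summing over $\varepsilon'$, we get
$$\Big(\sum_{\varepsilon\in\mathcal{E}}\chi(\varepsilon)A_{0,\varepsilon}\Big)\Big(\sum_{\varepsilon:\ \varepsilon_k=\varepsilon_l=1}\chi(\varepsilon)D_\varepsilon\Big)\ll Q^{-1}.$$
By \eqref{kappa_sum}, the first factor equals
$$2\prod_{p\in J'}\frac{-1}{2\sinh(\pi x_p/2)}\prod_{p\in J\setminus J'}\frac{1}{2\cosh(\pi x_p/2)}.$$
Its absolute value is $\gg1$, because the $x_p$ are bounded. So the second factor is $O(Q^{-1})$. Summing it over all $J'\subset J$ leaves
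$$D_+-D_{(-1,1,\ldots,1)}\ll Q^{-1}.$$
The sign vector of an element of $K_0^\times$ is constant on each block, and the block containing the index $1$ has at least two elements. Therefore $D_{(-1,1,\ldots,1)}$ is an empty sum, and $D_+\ll Q^{-1}$. For large $Q$ this contradicts \eqref{lower}.

Thus \eqref{hypothesis} is impossible, which proves the growth assertion. If $Z(s)$ were meromorphic near a point of the imaginary axis, it would be bounded near some segment of that axis. So the axis is a natural boundary. \qed

\begin{remark}
For $n=3$, the range $\xi<1$ in Theorem \ref{general} is best possible. Here $H$ is a plane, and $X$ is obtained from $\Lambda$ by a dilation and a rotation through a right angle. For $\theta\neq0$, the differences $\theta_p-\theta_{p'}$ with $p\neq p'$ are therefore fixed non-zero multiples of the coordinates of $\Log u$, for a unit $u\in U\setminus\{1\}$ with $|\Log u|\asymp|\theta|$. By Theorem \ref{baker}, they are $\gg(1+|\theta|)^{-C}$ in absolute value. Now \eqref{M_bound} gives $Z_f(\sigma+it)\ll\sigma^{-1}$ as $\sigma\to0^+$, for $t$ in any compact interval that avoids $0$.
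\end{remark}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{determine}]
The difference $Z_K(s)-Z_{K'}(s)$ is a Dirichlet polynomial, hence entire. Comparing poles and residues on $\Re(s)>0$, we see that $K$ and $K'$ have the same degree $n$ and the same discriminant. This settles the case $n\leq2$. If $n\geq3$ and $K\not\cong K'$, Theorem \ref{general} shows that the difference has a natural boundary, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{riesz}]
We may assume that $\delta<1$. Suppose that the formula holds. Multiply it by $x^{-s-1}$ and integrate over $x\geq2$. The left-hand side gives $k!\,s^{-k-1}Z_K(s)$ plus an entire function. The main terms on the right give functions that are meromorphic on $\mathbb{C}$, as one sees by splitting each integral into periods. The error term gives a function that is holomorphic on $\Re(s)>0$ and is $O(\Re(s)^{\delta-1})$ there. Hence $Z_K(\sigma+it)\ll\sigma^{\delta-1}$ as $\sigma\to0^+$, for $t$ in some interval of positive length. This contradicts Theorem \ref{general}.
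\end{proof}

\end{document}
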